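# The divisor-weighted ergodic theorem holds in $L(\log\log\log L)^2$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(X,\mu,T)$ be a probability-preserving system. For an arithmetic function $w\ge0$ put
$$A_Nf=\frac1{W(N)}\sum_{n\le N}w(n)\,f\circ T^n,\qquad W(N)=\sum_{n\le N}w(n).$$

**Previous results.** Cuny and Weber [CW] proved the maximal and pointwise ergodic theorems in $L^p$, $p>1$, for the divisor function $d$ and for $\theta=2^\omega$. They asked what happens in $L^1$, and whether their theorem extends to the Piltz functions $d_k$ and to $R(n)=d(n^2)$.

Kim [Ki] treated $d_k$ for $p>3/2$. For $d$, Giannitsi [Gi] proved sparse bounds for $p>1$, and there are Gaussian [GMM] and bilinear [FK] versions. Buczolich [Bu] settled the $L^1$ problem for the additive weights $\omega$ and $\Omega$. I know of no earlier convergence theorem for $d$ beyond $\bigcup_{p>1}L^p$.

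The closest endpoint results concern averages along the primes. There convergence fails in $L^1$ [La]. It holds in $L(\log L)^2\log\log L$ [Tr], and under GRH in $L\log L\log\log L$ [LMR].

**The new result.** Put $\ell(t)=\log\log\log(t+10^7)$ and $\Phi(t)=t\,\ell(t)^2$.

**Theorem 1.** *Let $w\ge0$ be multiplicative. Suppose that $w(p)=\kappa$ and $w(p^j)\le(j+1)^{C_w}$ for all primes $p$ and all $j\ge1$, where $\kappa>1$ and $C_w$ are constants. Then in every system*
$$\mu\Big\{\sup_N|A_Nf|>s\Big\}\lesssim_w\int\Phi(|f|/s)\,d\mu\qquad(s>0),\tag{1.1}$$
*and $A_Nf$ converges almost everywhere whenever $\int\Phi(|f|)\,d\mu<\infty$.*

For $d$ and $\theta$, this replaces $L^p$ by $L(\log\log\log L)^2$, which contains $L(\log\log L)^\varepsilon$ for every $\varepsilon>0$. The same conclusion holds for $d_k$, for $R$, and for all positive powers of $d$.

Applying (1.1) to $f1_{|f|>s}$ and integrating in $s$ gives the strong maximal inequality for every $p>1$. In particular, the restriction $p>3/2$ for $d_k$ disappears. The question for $L^1$ itself is not settled here.

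**Method.** If the position of an integer were independent of its residues modulo small primes, the averages would form a martingale, and Doob's inequality would give weak type $(1,1)$. Section 2 shows that bounded-depth Boolean circuits cannot detect the dependence. This extends the Kubilius model by adapting an argument of Braverman [Br], which builds on work of Bazzi and Razborov. Approximate level sets and stopping times can be computed by such circuits, so Doob's inequality transfers to the integers.

The primes too large for this argument have reciprocal sum of triple-logarithmic size. Section 3 handles them by a stopping-time decomposition modelled on the "spread" decompositions used for sunflowers [ALWZ]. Sections 4–6 deduce the theorem.

**Notation.** Write $P(z)=\prod_{p\le z}p$, and let $c_q$ be the Ramanujan sum. On $\mathbb Z$, the function $f$ is nonnegative and finitely supported, and
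$$S_N[v]f(x)=\frac1N\sum_{n=1}^Nv(n)f(x+n).$$
For $g\ge0$ on $\mathbb Z$ and $\eta\ge0$ put
$$\mathcal N_\eta(g)=\sum_x\min\{1,(g(x)-\eta)_+\}=\int_\eta^{1+\eta}|\{g>s\}|\,ds .$$
We use the following elementary inequalities without comment:
$$\mathcal N_{\sum\eta_i}\Big(\sum g_i\Big)\le\sum\mathcal N_{\eta_i}(g_i),\qquad \mathcal N_0(g)\le\|g\|_1,\qquad \mathcal N_\eta(g)\le\eta^{-1}\|g\|_2^2 .$$

## 2. A Kubilius model for circuits

Fix $z\ge2$ and $\Lambda\ge2$ with $\sum_{p\le z}1/p\le\Lambda$. Let $\mathbb P$ be the uniform measure on
$$\Omega_z=\mathbb Z/P(z)\mathbb Z=\prod_{p\le z}\mathbb Z/p\mathbb Z,$$
and let $\mathrm{av}_p$ denote averaging in the coordinate $\xi_p$.

A *test at* $n\in\mathbb Z$ is a $\{0,1\}$-valued function of $\xi\in\Omega_z$ that depends only on $\gcd(\xi-n,P(z))$. Circuits have NOT gates, and AND and OR gates of unbounded fan-in. Size counts gates and inputs. A *test circuit* is a circuit whose inputs are tests.

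We use two published results about a circuit $F$ of depth $d$ and size $s$ on a Boolean cube.

* **(LMN)** [LMN]. The Walsh coefficients satisfy $\sum_{|S|>k}\widehat F(S)^2\le 2s\,2^{-k^{1/d}/20}$.
* **(Br)** [Br, Lemma 8 and Proposition 9]; see also [HS, §2]. Let $0<\varepsilon<1/10$, and fix any probability measure on the cube. There are a real polynomial $\pi$ and a circuit $\mathcal E$ such that $\Pr(\mathcal E=1)\le\varepsilon$ and $\pi=F$ wherever $\mathcal E=0$. The circuit $\mathcal E$ has depth at most $d+3$ and size $(s\log(1/\varepsilon))^{O_d(1)}$. Both $\deg\pi$ and $\log\max_{\rm cube}|\pi|$ are at most $(\log(s/\varepsilon))^{O_d(1)}$.

**Lemma 2.** *For every $C$ there is $C'\ge3$ with the following property. Let $F$ be a test circuit of depth at most $C$ and size at most $\exp(\Lambda^C)$. Let $\mathbb Q$ be the uniform measure on an arithmetic progression of length $\mathsf L\ge z^{\Lambda^{C'}}$ whose difference is coprime to $P(z)$. Then*
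$$|\mathbb QF-\mathbb PF|\le e^{-\Lambda^2}.$$

*Proof.* Write "poly" for $\Lambda^{O_C(1)}$. Norms are taken with respect to $\mathbb P$.

Say that $g$ has *degree* at most $k$ if it is a sum of functions each depending on at most $k$ coordinates. Such a $g$ involves at most $z^{2k}$ characters, each with denominator at most $z^k$. Summing geometric series gives
$$|\mathbb Qg-\mathbb Pg|\le z^{3k}\|g\|_1/\mathsf L.\tag{2.1}$$

Apply (Br) with $\varepsilon=e^{-\Lambda^2}/8$ to the law of the inputs under $(\mathbb P+\mathbb Q)/2$. Take $\pi$ multilinear, of degree $r\le\mathrm{poly}$. Each of its coefficients is at most $2^r\max|\pi|$ in absolute value, so their absolute sum is at most $e^{\rm poly}$. Put $\Gamma=1-\mathcal E$. It uses tests at points $n_1,\dots,n_M$, where $2\le M\le e^{\rm poly}$.

*Step 1: a low-degree approximation to $\Gamma$.* For a set $U$ of primes let
$$\Gamma_U=\prod_{p\in U}(1-\mathrm{av}_p)\prod_{p\notin U}\mathrm{av}_p\,\Gamma,$$
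and put $h=\sum_{|U|\le D}\Gamma_U$. Then $\|h\|_2\le1$. We claim that for some $D\le\mathrm{poly}$,
$$\|\pi\|_\infty\|\Gamma-h\|_2\le\varepsilon,\qquad\|h\|_4\le e^{\rm poly}.\tag{2.2}$$

Take independent uniform $\xi^0,\xi^1\in\Omega_z$. For a vector of bits $\sigma=(\sigma_p)$ put $\gamma(\sigma)=\Gamma((\xi_p^{\sigma_p})_p)$. Expanding $\Gamma$ in a product orthonormal basis gives
$$\mathbb E\,\widehat\gamma(S)^2=\sum_{U\supseteq S}2^{-|U|}\|\Gamma_U\|_2^2 .$$
At least half of the subsets of $U$ have size at least $|U|/2$. Hence
$$\|\Gamma-h\|_2^2\le2\,\mathbb E\sum_{|S|>D/2}\widehat\gamma(S)^2.$$

As a function of $\sigma$, a test at $n_i$ depends only on those $\sigma_p$ for which $p$ divides $\xi^0-n_i$ or $\xi^1-n_i$. By an exponential moment bound, outside an event of probability $M2^{-k}e^{2\Lambda}$ there are at most $k$ such primes for every $i$. Each test is then an OR of at most $2^k$ ANDs.

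Choose $k\le\mathrm{poly}$ so that the exceptional probability is at most $\varepsilon^2/(2+2\|\pi\|_\infty)^2$. Off the exceptional event, $\gamma$ is a circuit of depth $O_C(1)$ and size $e^{\rm poly}$. Now (LMN) gives the first bound in (2.2).

For the second bound, call a residue modulo $p$ *marked* if it contains some $n_i$. We have
$$\Gamma_U(\xi)=\mathbb E_{\xi'}\sum_{V\subseteq U}(-1)^{|U\setminus V|}\Gamma(\xi_V,\xi'_{V^c}).$$
The inner sum vanishes if $\xi_p$ and $\xi_p'$ are both unmarked for some $p\in U$. Therefore $|\Gamma_U(\xi)|\le\prod_{p\in U}2(1_{\xi_p\text{ marked}}+M/p)$, and
$$|h(\xi)|\le M^D\prod_{p\le z}\Big(1+\frac2M1_{\xi_p\text{ marked}}+\frac2p\Big).$$
The factors are independent and have fourth moments $1+O(1/p)$. This proves (2.2).

*Step 2: products of few tests.* Let $R$ be a product of at most $2r$ tests. Let $S(\xi)$ be the set of pairs $(p,\xi_p)$ for which $\xi_p$ contains one of the corresponding points. Then $R$ is a $\{0,1\}$-valued function of $S(\xi)$, which we extend by zero to sets that do not occur. Möbius inversion gives
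$$R=\sum_{S'\subseteq S(\xi)}c(S'),\qquad |c(S')|\le2^{|S'|}.$$
Let $R_K$ be the part of this sum with $|S'|<K$. Since $\binom sj\le\binom sK\binom Kj$ for $j\le K\le s$,
$$|R-R_K|\le V:=3^K\binom{|S(\xi)|}K\le2^{-K}7^{|S(\xi)|}.$$
Both $R_K$ and $V$ have degree at most $K$, and $\|V\|_2\le2^{-K}e^{48r\Lambda}$.

For $j=0,1,2$ we have $|Rh^j-R_Kh^j|\le V(1+h^2)$. Apply (2.1) to $R_Kh^j$ and to $V(1+h^2)$. With (2.2) this gives
$$|\mathbb Q(Rh^j)-\mathbb P(Rh^j)|\le e^{\rm poly}\big(2^{-K}+z^{3(K+2D)}/\mathsf L\big),$$
where the factor $e^{\rm poly}$ does not depend on $K$.

The function $g=(1-\pi h)^2$ is a combination of such terms $Rh^j$ with absolute coefficient sum at most $e^{\rm poly}$. Choosing first $K\le\mathrm{poly}$ and then $C'$ large enough, we get $|\mathbb Qg-\mathbb Pg|\le\varepsilon$.

*Step 3: conclusion.* If $F=\mathcal E=0$, then $\pi=0$ and $g=1$. So $1-F\le g+\mathcal E$. Since $\pi\Gamma=F\Gamma$, (2.2) also gives
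$$\mathbb Pg\le(\|1-F\Gamma\|_2+\varepsilon)^2\le\mathbb P(1-F)+5\varepsilon.$$
Thus $\mathbb Q(1-F)\le\mathbb P(1-F)+8\varepsilon$. The same argument applies to the circuit $1-F$. ∎

We now allow auxiliary randomness, with probability $\mathbf P$ and expectation $\mathbf E$. A random function $\chi:\Omega_z\to\{0,1\}$ is an *event of complexity $C$* if there is a random test circuit $F$, of depth at most $C$ and size at most $\exp(\Lambda^C)$, such that
$$\mathbf P(\chi(\xi)\ne F(\xi))\le e^{C\Lambda-\Lambda^2}\qquad\text{for every }\xi.$$
Part (b) of the next lemma is the usual approximate counting by sampling.

**Lemma 3.** *The following operations take events $\chi_i$ of complexity $C$ to an event whose complexity is bounded in terms of $C$ alone.*

*(a) Negation, and the AND or OR of at most $e^{2\Lambda}$ events.*

*(b) Thresholding. Let $s>0$, and let $g=\sum c_i\chi_i$ be a finite sum with deterministic $c_i\ge0$ and $\sum c_i\le e^{2\Lambda}s$. Using fresh randomness, one can form an event $\chi$ that always satisfies*
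$$1_{g>2s}\le\chi\le1_{g>s}.$$

*Proof.* Part (a) is a union bound.

For (b), normalize $s=1$. We may assume $c=\sum c_i\ge1$, since otherwise $\chi=0$ works. Sample $M=\lceil16\Lambda^2c\rceil$ indices independently with law $c_i/c$, and put $r=M/c$. Let $\chi'$ indicate that at least $3r/2$ of the sampled events occur. Define $\chi=1$ where $g>2$, $\chi=0$ where $g\le1$, and $\chi=\chi'$ elsewhere.

Given the $\chi_i$, the number of sampled events occurring at $\xi$ is binomial with mean $rg(\xi)$. By Chernoff's inequality, $\mathbf P(\chi(\xi)\ne\chi'(\xi))\le e^{-r/16}\le e^{-\Lambda^2}$.

Finally, $\chi'$ is an OR of at most $M^{2r}=e^{O(\Lambda^3)}$ ANDs of the $M=e^{O(\Lambda)}$ sampled events. Replace these events by their circuits and use a union bound. ∎

## 3. The main estimate

In this section $N$ ranges over powers of $2$.

**Proposition 4.** *Let $A\ge1$, $y\ge2$, and $0\le a_p\le A$ for $p\le y$. Put $a(m)=\prod_{p\mid m}a_p$ for $m\mid P(y)$, and*
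$$v(n)=\prod_{p\le y}\Big(1+\frac{a_p}p\Big)^{-1}\sum_{\substack{m\mid(n,P(y))\\ m\le y^{1/10}}}a(m).$$
*Then for $0<\eta\le1$,*
$$\mathcal N_\eta\Big(\sup_{N\ge y}S_N[v]f\Big)\lesssim_A\ell(y)\big(\ell(y)+\log(1/\eta)\big)\|f\|_1 .$$

For bounded $y$ the weight is bounded, and the Hardy–Littlewood inequality suffices. We therefore assume that $y$ is large in terms of $A$.

Let $\omega_y(n)$ count the primes $p\le y$ dividing $n$. Expanding into divisors gives, for $c\ge1$,
$$\frac1N\sum_{n\le N}c^{\omega_y(n)}\le\prod_{p\le y}\Big(1+\frac{c-1}p\Big)\le(\log y)^{O_c(1)}.\tag{3.1}$$

### 3.1. The product model

Every event transferred below is obtained from tests by an absolutely bounded number of rounds of Lemma 3. Its complexity is therefore at most an absolute constant. Call events of this complexity *simple*, and let $C_*$ be the corresponding constant $C'$ of Lemma 2.

We use the following setting twice, with different parameters.

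* $\Lambda$ is large, $2\le z\le y$, and $\sum_{p\le z}1/p\le\Lambda$.
* The weight $v_0:\mathbb Z\to[0,e^\Lambda]$ depends only on $\gcd(n,P(z))$ and has mean at most $1$.
* For $0\le t\le J$, $I_t(x)$ is the interval of length $2^{J-t}Y$ containing $x$ in a translate of the dyadic grid. Here $J+1\le e^\Lambda$ and $Y\ge z^{2\Lambda^{C_*}}$. The smallest intervals $I_J(x)$ are called *cells*.

For a weight $u\ge0$ on $\mathbb Z$ let
$$G_uf(x)=\max_t\frac1{|I_t|}\sum_{n\in I_t(x)}f(n)u(n-x).$$
If $|I_t|=2N$, then $(x,x+N]\subset I_t(x)$ for half of the translates of the grid. Taking the maximum over these $N$, we get
$$|\{\max_NS_N[u]f>2s\}|\le2\operatorname*{avg}_{\rm translates}|\{G_uf>s\}|.\tag{3.2}$$
It therefore suffices to bound $G_uf$ uniformly in the translate.

Let $f^*=G_1f$ and $\mathcal G=\{e^{-2\Lambda}<f^*\le1\}$. This set is a union of cells, and
$$|\{f^*>1\}|\le\|f\|_1,\qquad|\mathcal G|\le e^{2\Lambda}\|f\|_1.$$
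If $u\le e^\Lambda$, then $G_uf\le e^{-\Lambda}$ outside these two sets.

Give $\mathbb Z\times\Omega_y$ the product of counting measure and the uniform probability, and write $\int$ for its integral. For $m\mid P(y)/P(z)$ define
$$\nu_{t,m}(x,\xi)=\frac1{|I_t|}\sum_{\substack{n\in I_t(x)\\ n\equiv\xi\ (m)}}f(n)\,v_0(n-\xi).$$
This is a martingale for the filtration $\mathcal F_t$ generated by $I_t(x)$ and $\xi$.

Let $E_r$ be conditional expectation given $x$ and $\xi\bmod rP(z)$. It commutes with conditioning on $\mathcal F_t$, and
$$\int\nu_{t,m}\le\frac{\|f\|_1}m,\qquad E_r\nu_{t,m}=\frac rm\,\nu_{t,r}\quad(r\mid m).\tag{3.3}$$
By its level sets, $v_0(n-\xi)$ is a nonnegative combination of tests with coefficient sum at most $e^\Lambda$.

To return to the integers, consider finite sums
$$\mathcal W(x,\xi)=\sum_ic_i\,1_{I_i}(x)\,1_{\xi\equiv b_i\,(q_i)}\,\chi_i(\xi).$$
Here the $I_i$ are cells, $q_i\mid P(y)/P(z)$, $q_i\le Y^{1/5}$, and the $\chi_i$ are simple events on $\Omega_z$. Only the $\chi_i$ are random. The *cost* of such a sum is $\sum_i|c_i|Y/q_i$.

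The set $\{x\in I_i:x\equiv b_i\ (q_i)\}$ is a progression of length $Y/q_i+O(1)\ge z^{\Lambda^{C_*}}$. Applying Lemma 2 term by term gives
$$\mathbf E\Big|\sum_x\mathcal W(x,x)-\int\mathcal W\Big|\le e^{-\Lambda^2/2}\operatorname{cost}(\mathcal W).\tag{3.4}$$

As a first application, Lemma 3 gives on each cell of $\mathcal G$ a simple event lying between the indicators of $\{\max_t\nu_{t,1}>1\}$ and $\{\max_t\nu_{t,1}>1/2\}$. The sum of these events over the cells has cost $|\mathcal G|$. By Doob's inequality its integral is at most $2\|f\|_1$. Since $G_{v_0}f(x)=\max_t\nu_{t,1}(x,x)$, (3.4) yields
$$|\{G_{v_0}f>1\}|\lesssim\|f\|_1.\tag{3.5}$$
By homogeneity, $G_{v_0}$ has weak type $(1,1)$.

### 3.2. Large scales

Put $y_1=y^{2(2\log y)^{C_*}}$. We show that $\sup_{N\ge y_1}S_N[v]$ has weak type $(1,1)$ with constant $O_A(1)$. Majorize $v$ by
$$\tilde v(n)=\prod_{p\le y}\frac{1+a_p1_{p\mid n}}{1+a_p/p}.$$
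This weight has mean $1$ and period $P=P(y)\le4^y$.

For $N\ge4^y$, the function $S_N[\tilde v]f$ is at most twice the Hardy–Littlewood maximal function of $S_P[\tilde v]f$ along progressions of difference $P$. Since $\|S_P[\tilde v]f\|_1=\|f\|_1$, these scales have weak type $(1,1)$.

There are at most $2y$ scales with $y_1\le N\le4^y$. For these use (3.2) and (3.5) with $z=y$, $\Lambda=2\log y$ and $v_0=\min(\tilde v,y^2)$. The remainder $\tilde v-v_0$ is at most $y^{-2}\tilde v^2$. By (3.1), its contributions at all these scales have total $\ell^1$ norm $O_A(\|f\|_1)$.

### 3.3. The scales $y\le N\le y_1$

Now take
$$\Lambda=(\log\log y)^3,\qquad z=y^{1/(2\Lambda^{C_*})},\qquad v_0(n)=\min\Big\{e^\Lambda,\prod_{p\le z}\frac{1+a_p1_{p\mid n}}{1+a_p/p}\Big\}.$$
Here $Y\ge y$ and $J\le e^{O(\Lambda^{1/3})}$. Implied constants may depend on $A$.

Let $\mathcal S$ be the set of $m\mid P(y)/P(z)$ with $m\le y^{1/10}$ and $\omega(m)\le\sqrt\Lambda$. The letters $m,m',q,r$ denote elements of $\mathcal S$. Put
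$$\lambda_m=a(m)\prod_{z<p\le y}(1+a_p/p)^{-1}.$$
Since $\sum_{z<p\le y}1/p\lesssim\log\Lambda$, we have, for every fixed $c>0$,
$$\sum_{m:\,r\mid m}\frac{\lambda_mr}m\le a(r),\qquad\sum_m\frac{\lambda_m\omega(m)}m\lesssim\log\Lambda,\qquad\sum_m\frac{c^{\omega(m)}}m\le\Lambda^{O_c(1)}.\tag{3.6}$$

By (3.1), the integers with $\omega_y(n)>\sqrt\Lambda$ contribute to the maximal function an $\ell^1$ norm of at most
$$(J+1)2^{-\sqrt\Lambda}(\log y)^{O(1)}\|f\|_1\lesssim\|f\|_1.$$
Let $u$ be the restriction of $v$ to the other positive integers. Then $u\le e^\Lambda$, and
$$G_uf(x)\le\max_t\sum_m\lambda_m\nu_{t,m}(x,x).$$
Our goal is
$$\mathcal N_{1/\Lambda}(G_uf)\lesssim(\log\Lambda)^2\|f\|_1.\tag{3.7}$$

**Stopping times.** Let $B=\Lambda^{C_1}$, with $C_1$ large in terms of $A$. Put
$$\sigma_{k,q}=B^{\,k-1-3\omega(q)}\qquad(-1\le k\le3\sqrt\Lambda+1).$$
For large $y$ we have $\sigma_{k,q}/B\ge e^{-\Lambda}$. So the uses of Lemma 3 below are legitimate, and the complexities do not depend on $C_1$.

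For $k\ge0$ choose indicators $H_{t,k,q}$ with
$$1_{\nu_{t,q}>2\sigma_{k,q}}\le H_{t,k,q}\le1_{\nu_{t,q}>\sigma_{k,q}}.$$
Make one choice, as a function on $\Omega_z$, for each interval $I_t$ and each residue modulo $q$. If $f$ has average at most $1$ on $I_t$, use Lemma 3(b). Otherwise $I_t$ misses $\mathcal G$, and we use the right-hand indicator.

Thus $H_{t,k,q}$ is $\mathcal F_t$-measurable, is fixed by $E_q$, and is nonincreasing in $k$. By Doob's inequality, $H^*_{k,q}=\max_tH_{t,k,q}$ satisfies
$$\int H^*_{k,q}\le\frac{\|f\|_1}{q\,\sigma_{k,q}}.\tag{3.8}$$
This estimate, and all the integral estimates below, hold for every outcome of the auxiliary randomness.

Let $\tau_{k,m}$ be the first $t$ at which $H_{t,k,q}=1$ for some $q\mid m$, or $\infty$ if there is none. Let $q_{k,m}$ be the least such $q$ at that time. Set $\tau_{-1,m}=0$ and $q_{-1,m}=1$. The stopping times $\tau_{k,m}$ are nondecreasing in $k$.

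For $q\mid m$ and $-1\le k\le3\omega(m)$ put
$$\psi^{k,q}_{t,m}=\nu_{t,m}\,1[\tau_{k,m}\le t<\tau_{k+1,m},\ q_{k,m}=q].$$
Set $\psi^{k,q}_{t,m}=0$ for other indices. On a cell of $\mathcal G$ and a residue class modulo $m$, the indicator here is simple. Indeed, it is a bounded-depth Boolean combination of the $H$'s with fan-in at most $(J+1)2^{\sqrt\Lambda}$.

If $\max_t\nu_{t,1}\le1$, then $\tau_{3\omega(m)+1,m}=\infty$. In that case
$$\nu_{t,m}=\sum_{k,q}\psi^{k,q}_{t,m}.\tag{3.9}$$

For $q\mid r\mid m$ define
$$U_t=U^{k,q}_{t,m,r}=\frac mrE_r\psi^{k,q}_{t,m},\qquad U_{-1}=0.$$
Since $\psi^{k,q}_{t,m}\le\nu_{t,m}(1-H_{t,k+1,r})$, (3.3) gives
$$0\le U_t\le2\sigma_{k+1,r}.\tag{3.10}$$

Write $U_t=U_t^+-U_t^-$, where the indicator in $\psi$ is replaced by $1[\tau_{k,m}\le t,\,q_{k,m}=q]$ for $U^+$, and by $1[\tau_{k+1,m}\le t,\,q_{k,m}=q]$ for $U^-$. These indicators are adapted and nondecreasing in $t$. So $U^\pm$ are nonnegative submartingales. With $\rho_m^{k,q}=m\int\nu_{J,m}1[\tau_{k,m}\le J,\,q_{k,m}=q]$, we have
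$$\int U_t^\pm\le\frac{\rho_m^{k,q}}r,\qquad\sum_{q\mid m}\rho_m^{k,q}\le\|f\|_1.\tag{3.11}$$

For times $-1=t_0<\dots<t_n\le J$ it follows that
$$\sum_i\int(U_{t_i}-U_{t_{i-1}})^2=\int U_{t_n}^2-2\sum_i\int U_{t_{i-1}}(U_{t_i}-U_{t_{i-1}})\le\frac{6\sigma_{k+1,r}\|f\|_1}r.\tag{3.12}$$
To see the inequality, condition each increment on $\mathcal F_{t_{i-1}}$. The contribution of $U^+$ is nonpositive. The contribution of $U^-$ telescopes after applying (3.10), and is bounded using (3.11).

We now split each $\psi^{k,q}_{t,m}$ into its conditional mean $E_q\psi^{k,q}_{t,m}$ and a fluctuation. For $k\ge0$, both parts vanish where $H^*_{k,q}=0$.

**The conditional means.** For $k=-1$ only $q=1$ occurs. By (3.6) and (3.10),
$$\sum_m\lambda_mE_1\psi^{-1,1}_{t,m}\le2/B.$$

Let $k\ge0$, and write $\sigma=\sigma_{k,q}$ and $U^*=\max_tU^{k,q}_{t,m,q}$. Then $U^*\le2B\sigma$. On a cell of $\mathcal G$ and a class modulo $q$, the function $U^{k,q}_{t,m,q}$ is the sum of $\psi^{k,q}_{t,m}$ over the lifts of that class modulo $m$. So it is a nonnegative combination of simple events with coefficient sum at most $e^\Lambda$.

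For each $s=2^i\sigma/B$ in $[\sigma/B,B\sigma]$, Lemma 3 gives a simple event $\chi_s$ with $1_{U^*>2s}\le\chi_s\le1_{U^*>s}$. On $\mathcal G\times\Omega_y$ we then have
$$U^*\le\mathcal U_m^{k,q}:=\frac{2\sigma}BH^*_{k,q}+4\sum_ss\chi_s .$$
Doob's inequality for $U^+$ gives $s\int1_{\mathcal G}\chi_s\le\rho_m^{k,q}/q$. There are $O(\log B)$ values of $s$. By (3.8), (3.11) and (3.6),
$$\begin{aligned}
\sum_m\sum_{k=0}^{3\omega(m)}\sum_{q\mid m}\frac{\lambda_mq}m\int1_{\mathcal G}\,\mathcal U_m^{k,q}
&\lesssim\sum_m\frac{\lambda_m}m(\omega(m)+1)\Big(\frac{2^{\omega(m)}}B+\log B\Big)\|f\|_1\\
&\lesssim(\log\Lambda)^2\|f\|_1 .
\end{aligned}\tag{3.13}$$

**The fluctuations.** Put
$$D_t=D_t^{k,q}=\sum_m\lambda_m(\psi^{k,q}_{t,m}-E_q\psi^{k,q}_{t,m}),$$
with $D_{-1}=0$ and $D_t=D_J$ for $t>J$. Let $n$ be least with $2^n\ge J+1$. Binary expansion and Cauchy–Schwarz give the Rademacher–Menshov bound
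$$\max_tD_t^2\le V^{k,q}:=(n+1)\sum_{j=0}^n\ \sum_{0\le i<2^{n-j}}\big(D_{(i+1)2^j-1}-D_{i2^j-1}\big)^2 .$$

For fixed $q$ and multiples $r$ of $q$, the operators $\Pi_r=\prod_{p\mid r/q}(1-\mathrm{av}_p)E_r$ are mutually orthogonal projections. Moreover,
$$D_t=\sum_{r:\,q\mid r,\ r\ne q}\Pi_r\sum_{m:\,r\mid m}\frac{\lambda_mr}mU^{k,q}_{t,m,r}.$$
Each $r$ in this sum has more prime factors than $q$, so $\sigma_{k+1,r}\le B^{-2}\sigma_{k,q}$. Orthogonality, Minkowski's inequality, (3.6) and (3.12) now give
$$\int V^{k,q}\le6(n+1)^2B^{-2}\sigma_{k,q}\|f\|_1\sum_{r:\,q\mid r}\frac{a(r)^2}r .$$

For $k\ge0$, the inequality of arithmetic and geometric means gives
$$\max_t|D_t^{k,q}|\le\frac{\sigma_{k,q}}BH^*_{k,q}+\frac B{\sigma_{k,q}}V^{k,q}.$$
For $(k,q)=(-1,1)$ the same bound holds with $B^{-3}$ as the first term. Summing over $q$ and $k\le3\sqrt\Lambda$, and using (3.6) and (3.8), we obtain
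$$\sum_{k\ge0,\,q}\frac{\sigma_{k,q}}B\int H^*_{k,q}+\sum_{k\ge-1,\,q}\frac B{\sigma_{k,q}}\int V^{k,q}\le\frac{\Lambda^{O(1)}}B\|f\|_1\le\|f\|_1.\tag{3.14}$$
The exponent $O(1)$ does not depend on $C_1$, so the last inequality holds once $C_1$ is large.

**Transfer to the integers.** Define
$$\mathcal W=1_{\mathcal G}\Big(\sum_{m,\,k\ge0,\,q}\frac{\lambda_mq}m\,\mathcal U_m^{k,q}+\sum_{k\ge0,\,q}\frac{\sigma_{k,q}}BH^*_{k,q}+\sum_{k\ge-1,\,q}\frac B{\sigma_{k,q}}V^{k,q}\Big),$$
with the index ranges of (3.13) and (3.14). Then $\mathcal W\ge0$ and $\int\mathcal W\lesssim(\log\Lambda)^2\|f\|_1$. By (3.9),
$$G_uf(x)\le3/B+\mathcal W(x,x)\qquad\text{if }x\in\mathcal G\text{ and }G_{v_0}f(x)\le1.\tag{3.15}$$

It remains to bound the cost of $\mathcal W$. Fix a cell of $\mathcal G$.

The event $H^*_{k,q}$ can be nonzero on the class $b\bmod q$ only if
$$\frac{e^\Lambda}{|I_t|}\sum_{n\in I_t,\ n\equiv b\,(q)}f(n)>\sigma_{k,q}\qquad\text{for some }t.$$
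This deterministic condition holds for at most $(J+1)e^\Lambda/\sigma_{k,q}$ classes. The events $\chi_s$ also vanish on all other classes. Hence $1_{\mathcal G}\,\mathcal U_m^{k,q}$ and $1_{\mathcal G}\,\sigma_{k,q}H^*_{k,q}$ have cost at most $e^{O(\Lambda)}|\mathcal G|/q$.

On the cell, $\psi^{k,q}_{t,m}$ is a nonnegative combination of terms $1_{\xi\equiv b\,(m)}\chi$, with $\chi$ simple and total coefficient sum at most $e^\Lambda$. The same is true of $E_q\psi^{k,q}_{t,m}$, because $E_q$ replaces each such term by an average of such terms.

A product of two of these functions, with moduli $m$ and $m'$, has modulus $[m,m']\le y^{1/5}$. Its cost on $\mathcal G$ is at most $e^{2\Lambda}|\mathcal G|/[m,m']$. Since $\sum_{m,m'}\lambda_m\lambda_{m'}/[m,m']\le\Lambda^{O(1)}$, and each pair $m,m'$ occurs for at most $2^{\sqrt\Lambda}$ values of $q$, the terms containing $V^{k,q}$ have total cost at most $e^{O(\Lambda)}|\mathcal G|$.

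Altogether $\operatorname{cost}(\mathcal W)\le e^{O(\Lambda)}\|f\|_1$. By (3.4),
$$\mathbf E\sum_x\mathcal W(x,x)\lesssim(\log\Lambda)^2\|f\|_1.$$
Together with (3.15), (3.5) and the bounds outside $\mathcal G$, this proves (3.7).

### 3.4. End of the proof of Proposition 4

Keep $\Lambda=(\log\log y)^3$, and let $\mathcal Tf=\sup_{N\ge y}S_N[v]f$. By (3.2), (3.7) and §3.2,
$$\mathcal N_{3/\Lambda}(\mathcal Tf)\lesssim(\log\Lambda)^2\|f\|_1.$$
Applying this to $f/b$ gives, for every $b>0$,
$$\int_{3b/\Lambda}^b|\{\mathcal Tf>s\}|\,ds\lesssim(\log\Lambda)^2\|f\|_1.$$
Cover $[\eta,2]$ by $O(1+\log(1/\eta)/\log\Lambda)$ such intervals. Since $\log\Lambda\asymp\ell(y)$, the proposition follows. ∎

## 4. Large denominators

The next lemma is a simple form of the multifrequency $\ell^2$ estimates of Bourgain and Wierdl.

**Lemma 5.** *Let $0<\varepsilon\le1/4$, and let $\mathbb D\subset\mathbb N$ be lacunary. Suppose that $|\gamma_N(q)|\le q^{\varepsilon-1}$, and that $\gamma_N(q)=0$ for $q>N^{1-2\varepsilon}$. Then for $Z\ge1/2$,*
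$$\Big\|\sup_{N\in\mathbb D}\Big|\sum_{q>Z}\gamma_N(q)S_N[c_q]f\Big|\Big\|_2\lesssim_{\varepsilon,\mathbb D}Z^{-\varepsilon}\|f\|_2 .$$

*Proof.* It suffices to prove the bound $Q^{-\varepsilon}\|f\|_2$ for each block $Q<q\le2Q$. The reduced fractions $a/q$ in such a block are $(2Q)^{-2}$-separated modulo $1$. Hence, uniformly in $\theta$,
$$\sum_{q,a}\min\Big\{1,\frac1{N\|\theta+a/q\|}\Big\}\lesssim1+\frac{Q^2\log(4Q)}N .\tag{4.1}$$

There are $O(\log4Q)$ scales $N\le Q^{10}$, and only those with $N\ge Q^{1/(1-2\varepsilon)}$ contribute. By Plancherel and (4.1), each has operator norm
$$O\big(Q^{\varepsilon-1}+Q^{-\varepsilon-4\varepsilon^2}\log4Q\big).$$
The sum of these norms is $O(Q^{-\varepsilon})$.

For $N>Q^{10}$ put $f_q=S_{q^3}[c_q]f$. By (4.1), $\sum_q\|f_q\|_2^2\lesssim\|f\|_2^2$. Compare $S_N[c_q]$ with the operator
$$f\mapsto\frac qN\sum_{0\le k<N/q}f_q(\cdot+kq).$$
Their kernels agree on $[q^3,N]$, are supported in $[1,N+q^3]$, and are bounded by $q/N$. So they differ by $O(q^4/N)$ in $\ell^1$. These errors sum over $q$ and $N$ to $O(Q^{-5})$.

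The Hardy–Littlewood inequality along progressions bounds the main terms by
$$Q^{\varepsilon-1}\sum_q\|f_q\|_2\lesssim Q^{\varepsilon-1/2}\|f\|_2\lesssim Q^{-\varepsilon}\|f\|_2 .\qquad∎$$

## 5. Convergence for bounded functions

From now on constants may depend on $w$. Put $\alpha=\kappa-1>0$ and write $w=1*g$. Then $g(p)=\alpha$ and $|g(p^j)|\le2(j+1)^{C_w}$.

Let $g_1$ be any multiplicative function obeying this last bound, with $g_1(p)=\alpha$ for all but finitely many $p$. Then
$$\sum_{m\le R}\frac{g_1(m)}m=(c(g_1)+o(1))(\log R)^\alpha,\qquad c(g_1)=\frac1{\Gamma(\alpha+1)}\prod_p\Big(1-\frac1p\Big)^{\alpha}\sum_{j\ge0}\frac{g_1(p^j)}{p^j}.\tag{5.1}$$
For the coefficients $d_\alpha$ of $\zeta^\alpha$, this follows from the Selberg–Delange theorem [Te, Ch. II.5]. In general $g_1=d_\alpha*e$ with $\sum|e(n)|/n<\infty$, and dominated convergence gives (5.1). We have $c(g)>0$, because $\sum_jg(p^j)p^{-j}=(1-1/p)\sum_jw(p^j)p^{-j}>0$.

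Fix $0<\varepsilon\le1/4$ and let
$$w_N(n)=\sum_{m\mid n,\ m\le N^{1-2\varepsilon}}g(m).$$
By (5.1) for $|g|$,
$$\sum_{n\le N}|w(n)-w_N(n)|\le(O(\varepsilon)+o(1))N(\log N)^\alpha.\tag{5.2}$$
Summing $w_N$ by means of (5.1), and then letting $\varepsilon\to0$, gives
$$W(N)\sim c(g)N(\log N)^\alpha.\tag{5.3}$$

Since $m1_{m\mid n}=\sum_{q\mid m}c_q(n)$, we have
$$\frac N{W(N)}w_N=\sum_q\gamma_N(q)c_q,\qquad\gamma_N(q)=\frac N{W(N)}\sum_{\substack{m\le N^{1-2\varepsilon}\\ q\mid m}}\frac{g(m)}m .$$
These coefficients satisfy
$$|\gamma_N(q)|\lesssim\prod_{p^j\|q}\sum_{i\ge j}\frac{|g(p^i)|}{p^i}\lesssim_\varepsilon q^{\varepsilon-1}.$$
For each $q$ they converge as $N\to\infty$. This follows from (5.1), because $1_{q\mid m}=\prod_{p^j\|q}(1-1_{p^j\nmid m})$ is a finite linear combination of multiplicative functions.

Let $f\in L^\infty(\mu)$ and $\mathbb D=\{\lfloor\rho^j\rfloor:j\ge1\}$, with $\rho>1$. In the $w_N$-weighted averages, the terms with $q\le Z$ converge almost everywhere by Birkhoff's theorem for $T^q$. By Lemma 5 and Calderón's transference principle, the maximal function over $\mathbb D$ of the other terms has $L^2$ norm $O_{\varepsilon,\rho}(Z^{-\varepsilon}\|f\|_2)$. Letting $Z\to\infty$, these averages converge almost everywhere along $\mathbb D$.

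Letting $\varepsilon\to0$ in (5.2) shows that $A_Nf$ also converges almost everywhere along $\mathbb D$. Finally, let $\rho\to1$ and use (5.3). Thus $A_Nf$ converges almost everywhere for every bounded $f$.

## 6. The maximal inequality

### 6.1. Reduction to small divisors

We use a majorant in the style of Erdős and Landreau. Let $P^+(m)$ be the largest prime factor of $m$, and put $\beta=20\kappa(\log\kappa)/\alpha$. Define
$$b(m)=\alpha^{\omega(m)}m^{\beta/\log P^+(m)}$$
for squarefree $m>1$. Set $b(1)=1$, and $b(m)=0$ if $m$ is not squarefree. Then $b(mm')\le b(m)b(m')$ and $b(m)\le(\alpha e^\beta)^{\omega(m)}$. We claim that
$$\kappa^{\omega(n)}\le\kappa^{20}\sum_{m\mid n,\ m\le N^{1/20}}b(m)\qquad(n\le N).\tag{6.1}$$

List the distinct primes of $n$ in increasing order. Let $m_0$ be the longest initial product not exceeding $N^{1/20}$. If it uses all the primes, (6.1) follows from $\sum_{m\mid m_0}\alpha^{\omega(m)}=\kappa^{\omega(m_0)}$.

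Otherwise let $p$ be the next prime. Since $m_0p>N^{1/20}$,
$$\omega(n)-\omega(m_0)\le\frac{\log N}{\log p}\le20+\frac{20\log m_0}{\log p}.$$
Apply Jensen's inequality to a random divisor of $m_0$ that contains each prime independently with probability $\alpha/\kappa$. This gives
$$\sum_{m\mid m_0}b(m)\ge\sum_{m\mid m_0}\alpha^{\omega(m)}m^{\beta/\log p}\ge\kappa^{\omega(m_0)+20\log m_0/\log p},$$
and (6.1) follows.

We also have, for $1\le Z\le R$,
$$\sum_{m:\ p\mid m\Rightarrow Z<p\le R}\frac{b(m)}m\lesssim1+\sum_{Z<p\le R}\frac1p\Big(\frac{\log p}{\log2Z}\Big)^\alpha\lesssim\Big(\frac{\log2R}{\log2Z}\Big)^\alpha.\tag{6.2}$$
To see this, group the terms by $p=P^+(m)$. Then use Mertens' estimates and the bound $p'^{\,\beta/\log p}=1+O(\log p'/\log p)$ for $p'\le p$.

For $N$ a power of $2$ put
$$u_N(n)=(\log2N)^{-\alpha}\sum_{m\mid n,\ m\le N^{1/20}}b(m),\qquad\mathcal Mf=\sup_NS_N[u_N]f.$$
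Expand $u_N=\sum_q\gamma_N(q)c_q$ as in Section 5. These new coefficients are supported on squarefree $q\le N^{1/20}$. By (6.2), they satisfy $0\le\gamma_N(q)\lesssim b(q)/q\lesssim q^{-3/4}$. So Lemma 5 applies with $\varepsilon=1/4$. In particular, $\mathcal M$ is bounded on $\ell^2$.

### 6.2. Decomposition by height

As in Antonov's extrapolation argument, we split $f$ at doubly exponential heights. Put $z_h=2^{2^h}$, and let
$$f_3=f1_{f\le z_4},\qquad f_h=f1_{z_h<f\le z_{h+1}}\quad(h\ge4).$$
We claim that
$$\mathcal N_{h^{-2}}(\mathcal Mf_h)\lesssim(\log h)^2\|f_h\|_1 .\tag{6.3}$$

For $h=3$ this follows from the $\ell^2$ bound. Let $h\ge4$. The maximal function over $N\le z_h$ is supported on at most $z_h|\operatorname{supp}f_h|\le\|f_h\|_1$ points. It remains to treat $N>z_h$.

Put $Z=z_{h+3}$ and $u_N'=\sum_{q\mid P(Z)}\gamma_N(q)c_q$. The difference $u_N-u_N'$ involves only $q>Z$. By Lemma 5,
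$$\mathcal N_{1/(2h^2)}\Big(\sup_N|S_N[u_N-u_N']f_h|\Big)\lesssim h^2Z^{-1/2}z_{h+1}\|f_h\|_1\lesssim\|f_h\|_1 .$$

Passing from $u_N$ to $u_N'$ replaces $1_{m\mid n}$ by $1_{m_1\mid n}/m_2$, where $m_1=(m,P(Z))$ and $m_2=m/m_1$. Sum over $m_2$ by (6.2) with $R=\max(N,Z)$, and note that $\log Z\le8\log N$. This gives
$$0\le u_N'(n)\lesssim2^{-\alpha h}\sum_{m\mid(n,P(Z)),\ m\le N^{1/20}}b(m).$$

Classify $m>1$ by the pair $(i,j)$ with
$$z_{i-1}<P^+(m)\le z_i,\qquad z_{j-1}<m\le z_j.$$
Assign $m=1$ to the pair $(0,0)$. Then $0\le i\le h+3$ and $j\ge i$. The class $(i,j)$ occurs only when $N\ge z_j^{10}$.

Let $v_{ij}$ be the weight of Proposition 4 with
$$y=z_j^{10},\qquad a_p=\alpha\,p^{(2\beta+2)/\log z_i}\,1_{p\le z_i}.$$
These $a_p$ are uniformly bounded, and $\prod_p(1+a_p/p)\asymp2^{\alpha i}$. For $m$ in the class $(i,j)$,
$$b(m)\le a(m)\,m^{-2/\log z_i}\lesssim a(m)\,e^{-2^{j-i}}.$$
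Consequently
$$u_N'\le\sum_{i,j}\theta_{ij}\,v_{ij}\,1_{N\ge z_j^{10}},\qquad\theta_{ij}=C\,2^{-\alpha(h-i)}e^{-2^{j-i}},$$
and $\Theta=\sum_{i,j}\theta_{ij}\asymp1$.

Apply Proposition 4 to $\theta_{ij}f_h$ with $\eta=\theta_{ij}/(2\Theta h^2)$, and sum. Since $\ell(z_j^{10})\lesssim\log(j+2)$,
$$\begin{aligned}
\mathcal N_{1/(2h^2)}\Big(\sup_{N>z_h}S_N[u_N']f_h\Big)
&\lesssim\sum_{i,j}\theta_{ij}\big(\log(j+2)+\log h+|h-i|+2^{j-i}\big)^2\|f_h\|_1\\
&\lesssim(\log h)^2\|f_h\|_1 .
\end{aligned}$$
This proves (6.3).

We have $\sum_{h\ge3}h^{-2}<1$, and $\ell(f)\gtrsim\log h$ on the support of $f_h$. Summing (6.3) therefore gives
$$|\{\mathcal Mf>2\}|\le\mathcal N_1(\mathcal Mf)\lesssim\sum_x\Phi(f(x)).$$
Since $\Phi(2t)\lesssim\Phi(t)$, rescaling yields
$$|\{\mathcal Mf>s\}|\lesssim\sum_x\Phi(f(x)/s)\qquad(s>0).\tag{6.4}$$

### 6.3. Proof of Theorem 1

Write $n=kn'$ with $k$ squarefull, $n'$ squarefree and $(k,n')=1$. Then $w(n)=w(k)\kappa^{\omega(n')}$ and $w(k)\lesssim k^{1/4}$. By (5.3) and (6.1),
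$$\sup_{N\ge1}\frac1{W(N)}\sum_{n\le N}w(n)f(x+n)\lesssim\sum_{k\text{ squarefull}}k^{-3/4}\mathcal M_kf(x).$$
Here $\mathcal M_k$ is $\mathcal M$ acting along progressions of difference $k$. It satisfies (6.4) with the same constant.

Put $\theta_k=k^{-3/4}$. Since $\Phi(ct)\le c\,\Phi(t)$ for $c\le1$,
$$\mathcal N_{\theta_k}(\theta_k\mathcal M_kf)\lesssim\int_{\theta_k}^{1+\theta_k}\frac{\theta_k}s\,ds\sum_x\Phi(f(x))\lesssim k^{-3/4}\log(2k)\sum_x\Phi(f(x)).$$
The series $\sum k^{-3/4}\log(2k)$ converges over squarefull $k$. Summing and rescaling proves (1.1) for the shift on $\mathbb Z$. Calderón's transference principle then gives (1.1) in every system.

Finally, suppose that $\int\Phi(|f|)\,d\mu<\infty$. By Section 5, the averages of $f1_{|f|\le R}$ converge almost everywhere. So (1.1) gives, for every $s>0$,
$$\mu\Big\{\limsup_{N,N'\to\infty}|A_Nf-A_{N'}f|>2s\Big\}\lesssim\int_{|f|>R}\Phi(|f|/s)\,d\mu .$$
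The right side tends to $0$ as $R\to\infty$. Hence $A_Nf$ converges almost everywhere. ∎
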